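\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Profiles of lattices and the joint spectra \\ of intermediate Diophantine exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ex}{ex}

\renewcommand{\phi}{\varphi}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\e}{\varepsilon}
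\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{{\pmb\tau}}
\newcommand{\bx}{{\pmb\xi}}
\newcommand{\be}{{\pmb\eta}}
\newcommand{\bs}{{\pmb\sigma}}
\newcommand{\br}{{\pmb\rho}}

\begin{document}

\maketitle

\begin{abstract}
  O.\,N.\,German split the weighted Dyson theorem and the transference theorem for lattices into chains of inequalities between intermediate exponents. We determine the joint spectrum of these exponents in both settings, in every dimension and for all weights. In the weighted setting the known Dyson-type inequality turns out not to be optimal in general, and we find the optimal one. For lattices the chain has to be supplemented with one explicit family of three-term inequalities, and there are no other relations. Both results come from a description of the lower Schmidt--Summerer exponents of the second type as functions of the direction.
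\end{abstract}

\section{Introduction}

W.\,M.\,Schmidt \cite{schmidt_1967} and M.\,Laurent \cite{laurent} refined Khintchine's transference theorem to a system of inequalities between intermediate exponents. D.\,Roy \cite{roy_spectrum} proved that this system is complete: it describes the joint spectrum of the exponents, that is, the set of all tuples of values they take. His proof rests on the parametric geometry of numbers of Schmidt and L.\,Summerer \cite{ss_2009}, \cite{ss_2013} and on his realisation theorem \cite{roy_annals}. Realisation theorems for other one-parameter flows are given in \cite{dfsu} and \cite{solan}.

O.\,N.\,German \cite{german_split} obtained chains of inequalities between intermediate exponents in two problems which involve more than one parameter, namely approximation with weights and Diophantine exponents of lattices. We find the complete system of relations between the ordinary (that is, non-uniform) exponents in each of these two chains.

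\subsection{Multiparametric geometry of numbers}

Let $d\geq2$. We write $[i]=\{1,\ldots,i\}$, $[0]=\varnothing$, and use $|\cdot|$ for the supremum norm and for cardinality. For $\bt\in\R^d$ and $I\subset[d]$ put
\[
  \bt(I)=\sum_{i\in I}\tau_i,\qquad h_k(\bt)=\max_{|I|=k}\bt(I),\qquad
  \cT=\big\{\bt\in\R^d \,\big|\, \bt([d])=0\big\},
\]
\[
  D_\bt=\diag(e^{\tau_1},\ldots,e^{\tau_d}),\qquad \cB_\bt=D_\bt[-1,1]^d.
\]
For a full rank lattice $\La$ in $\R^d$, let $S_k(\La,\bt)$ be the logarithm of the product of the first $k$ successive minima of $\cB_\bt$ with respect to $\La$, and let $S_0=0$.

\begin{definition}
  The \emph{profile} of $\La$ is the tuple $F(\La)$ of the functions
  \[
    F_k(\La,\bt)=\limsup_{r\to+\infty}\frac{-S_k(\La,r\bt)}{r},\qquad k=1,\ldots,d-1.
  \]
\end{definition}

In the terminology of \cite{german_split}, $-F_k(\La,\bt)$ is the lower Schmidt--Summerer exponent of the second type in the direction $\bt$. German asks there for a multiparametric analogue of Roy's realisation theorem. The next statement is such an analogue for these exponents. It makes no claim about the upper exponents, nor about the functions $S_k$ up to a bounded error.

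\begin{theorem}\label{t:lattice_profiles}
  Functions $f_1,\ldots,f_{d-1}:\cT\to[0,+\infty)$ form the restriction to $\cT$ of the profile of a unimodular lattice if and only if for all $\bt,\bt'\in\cT$
  \begin{enumerate}[\upshape(i)]
    \item $f_k(r\bt)=rf_k(\bt)$ for every $k$ and every $r\geq0$;
    \item $f_k(\bt+\bt')\leq f_k(\bt)+h_k(\bt')$ for every $k$;
    \item $f_k(\bt)/k$ is nonincreasing in $k$ and $f_k(\bt)/(d-k)$ is nondecreasing in $k$.
  \end{enumerate}
\end{theorem}

Lattices attached to matrices obey further restrictions. They are expressed by the following polygons. For $I=\{i_1<\ldots<i_k\}$ and $J=\{j_1<\ldots<j_k\}$ we write $I\preceq J$ if $i_l\leq j_l$ for all $l$.

\begin{definition}\label{def:polygon}
  A triple $(K,\bx,c)$ is \emph{admissible} if $\varnothing\neq K\subsetneq[d]$, $\bx\in\R^d$, and $c\leq\bx(K)$. For such a triple put
  \[
    \cJ(K)=\big\{[a]\cup(K\cap[b]) \,\big|\, 0\leq a\leq b\leq d\big\},
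  \]
  \begin{equation}\label{eq:g}
    g_J(\bt)=c+\bx(J)-\bx(K)+\min_{I\preceq J}(\bt-\bx)(I),\qquad J\in\cJ(K).
  \end{equation}
  Let $j\mapsto\Phi_j(\bt)$ be the least concave function on $[0,d]$ such that
  \[
    \Phi_i(\bt)\geq\bt([i])\quad(i=0,\ldots,d),\qquad
    \Phi_{|J|}(\bt)\geq g_J(\bt)\quad(J\in\cJ(K)).
  \]
  We call $\Phi^{K,\bx,c}=(\Phi_1,\ldots,\Phi_{d-1})$ the \emph{polygon} of the triple.
\end{definition}

We shall see in Theorem \ref{t:matrix_profiles} that, on the relevant cone, the profiles of matrices are exactly the suprema of scale-invariant families of polygons.

\subsection{Diophantine approximation with weights}

Let $\Theta$ be a real $n\times m$ matrix, $m+n=d$, and fix weights
\[
  \sigma_1\geq\ldots\geq\sigma_m>0,\qquad\rho_1\geq\ldots\geq\rho_n>0,\qquad\sum_j\sigma_j=\sum_i\rho_i=1.
\]
The exponent $\omega=\omega_{\bs,\br}(\Theta)$ is the supremum of $\gamma$ for which the inequalities
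\[
  |x_j|\leq T^{\sigma_j}\quad(j\in[m]),\qquad|(\Theta\vec x-\vec y)_i|\leq T^{-\gamma\rho_i}\quad(i\in[n])
\]
have a nonzero integer solution for an unbounded set of $T$. We put $\omega^\top=\omega_{\br,\bs}(\Theta^\top)$.

It is convenient to order the coordinates differently from \cite{german_split}. Let $Y$ be the matrix $\Theta$ with its rows in reverse order, and put
\[
  \La_\Theta=U(Y)\Z^d,\qquad U(Y)=\begin{pmatrix}\vec I_n&Y\\0&\vec I_m\end{pmatrix},
\]
\[
  \bt_{s,t}=(-t\rho_n,\ldots,-t\rho_1,\,s\sigma_1,\ldots,s\sigma_m).
\]
For $k\in[d-1]$, German's intermediate exponent of the second type $\Omega_k$ is the supremum of $\gamma$ such that, for an unbounded set of $r>0$, some nonzero $\vec Z\in\bigwedge^k\La_\Theta$ satisfies $|Z_I|\leq e^{r\bt_{1,\gamma}(I)}$ for all $I$. The exponent $\Omega_k^\top$ is defined in the same way for $(\Theta^\top,\br,\bs)$. All these exponents lie in $[1,+\infty]$, and $\Omega_1=\omega$, $\Omega_1^\top=\omega^\top$. We write
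\[
  \pmb\Omega(\Theta)=(\Omega_1,\ldots,\Omega_{d-1};\,\Omega_1^\top,\ldots,\Omega_{d-1}^\top).
\]

Dyson's inequality \cite{dyson} was extended to this setting by Chow, Ghosh, Guan, Marnat and Simmons \cite{cggms}. German proved a stronger extension in \cite{german_weights}, and split it in \cite{german_split} as follows.

\begin{known}[German]\label{t:A}
  For every $\Theta$,
  \begin{equation}\label{eq:german_weighted}
    \omega=\Omega_1\geq\ldots\geq\Omega_{d-1}\geq
    \frac{(\sigma_m^{-1}-1)+\rho_n^{-1}\omega^\top}{\sigma_m^{-1}+(\rho_n^{-1}-1)\omega^\top}\,.
  \end{equation}
\end{known}

To describe all the relations between the $2d-2$ exponents, we attach to a tuple of functions $f=(f_1,\ldots,f_{d-1})$ the vector $\ex(f)=(\gamma_1,\ldots,\gamma_{d-1};\delta_1,\ldots,\delta_{d-1})$, where
\begin{equation}\label{eq:ex}
  \gamma_k=\sup\Big\{\frac ts \,\Big|\, f_k(\bt_{s,t})>0\Big\},\qquad
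  \delta_k=\sup\Big\{\frac st \,\Big|\, f_{d-k}(\bt_{s,t})>s-t\Big\},
\end{equation}
and $s,t$ run over the positive reals. Inequalities and suprema of vectors are taken coordinatewise.

\begin{definition}
  Let $\varnothing\neq K\subsetneq[d]$ and $1\leq\gamma<+\infty$. If $\bt_{1,\gamma}(K)\geq0$, we call $K$ \emph{$\gamma$-admissible} for $(\bs,\br)$ and put
  \[
    \vec E(K,\gamma)=\ex\big(\Phi^{K,\bt_{1,\gamma},0}\big).
  \]
  If this holds for all $\gamma$, that is, if $K\cap[n]=\varnothing$, we call $K$ \emph{$\infty$-admissible} and put $\vec E(K,\infty)=\sup_\gamma\vec E(K,\gamma)$. If $K$ is $\gamma$-admissible for $(\br,\bs)$, we form the same vector for $(\br,\bs)$, exchange its two halves, and denote the result by $\vec E^\top(K,\gamma)$.
\end{definition}

The function $\Phi_j(\bt_{s,t})$ occurring here is a maximum of minima of finitely many explicit affine functions of $(s,t,\gamma)$. So each coordinate of $\vec E(K,\gamma)$ is found by maximising a ratio over finitely many convex polygonal regions of the $(s,t)$-plane.

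\begin{theorem}\label{t:weighted_spectrum}
  For $\vec w=(\gamma_1,\ldots,\gamma_{d-1};\delta_1,\ldots,\delta_{d-1})\in[1,+\infty]^{2d-2}$ the following statements are equivalent:
  \begin{enumerate}[\upshape(i)]
    \item $\vec w=\pmb\Omega(\Theta)$ for some $\Theta\in\R^{n\times m}$;
    \item for each $k\in[d-1]$ there are $k$-element sets $K$ and $K'$, respectively $\gamma_k$-admissible for $(\bs,\br)$ and $\delta_k$-admissible for $(\br,\bs)$, such that
      \[
        \vec w\geq\vec E(K,\gamma_k),\qquad\vec w\geq\vec E^\top(K',\delta_k);
      \]
    \item $\vec w$ is the maximum of a finite nonempty set of vectors of the forms $\vec E(K,\gamma)$ and $\vec E^\top(K,\gamma)$.
  \end{enumerate}
  In \textup{(i)} the entries of $\Theta$ can be taken algebraically independent.
\end{theorem}

One-element sets $K$ give the optimal form of the weighted Dyson inequality and of the last link in \eqref{eq:german_weighted}. For $\delta\geq1$ and $l\in[m]$ put $\Sigma_l=\sigma_1+\ldots+\sigma_l$, $w_l=\sigma_l^{-1}+\rho_n^{-1}\delta$, and
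\[
  \phi_{\bs,\br}(\delta)=\max_{1\leq l\leq m}\frac{\Sigma_lw_l-1}{w_l-\delta}\,,\qquad
  \psi_{\bs,\br}(\delta)=\max_{1\leq l\leq m}\frac{(m-l+\Sigma_l)w_l-1}{(m-l+1)w_l-\delta}\,.
\]
At $\delta=+\infty$ we take the limits.

\begin{theorem}\label{t:dyson}
  For every $\Theta$,
  \begin{equation}\label{eq:sharp_dyson}
    \omega\geq\phi_{\bs,\br}(\omega^\top),\qquad\Omega_{d-1}\geq\psi_{\bs,\br}(\omega^\top).
  \end{equation}
  For each prescribed value of $\omega^\top$ in $[1,+\infty]$ some $\Theta$ gives equality in both. The joint spectrum of $(\omega,\omega^\top)$ is
  \[
    \Big\{(\gamma,\delta)\in[1,+\infty]^2 \,\Big|\, \gamma\geq\phi_{\bs,\br}(\delta),\ \delta\geq\phi_{\br,\bs}(\gamma)\Big\}.
  \]
\end{theorem}

In both maxima the term with $l=m$ is the right hand side of \eqref{eq:german_weighted}. Other terms can be larger. For instance, if $n=1$ and $\bs=(3/4,1/4)$, then \eqref{eq:german_weighted} gives $\omega\geq(3+\omega^\top)/4$, while the optimal bound is
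\[
  \omega\geq\max\Big(\frac{3+\omega^\top}4,\ \frac{9\,\omega^\top}{16}\Big).
\]

\subsection{Diophantine exponents of lattices}

Let $\La$ be a unimodular lattice in $\R^d$ and let $\La^\ast$ be its dual. For $k\in[d-1]$ the exponent $\Omega_k(\La)$ of \cite{german_split} is the supremum of $\gamma$ such that there are $\vec v\in\R_{>0}^d$ of arbitrarily large norm and nonzero $\vec Z\in\bigwedge^k\La$ with
\[
  (v_1\cdots v_d)^{1/d}=\Big(\max_{|I|=k}\prod_{i\in I}v_i\Big)^{-\gamma/k},\qquad
  |Z_I|\leq\prod_{i\in I}v_i\quad\text{for all }I.
\]
One has $\Omega_k(\La^\ast)=\Omega_{d-k}(\La)$, and $\Omega_1(\La)$ is the Diophantine exponent $\omega(\La)$ studied in \cite{german_lattices}. Put
\[
  \beta_k(\La)=\frac{\Omega_k(\La)}{1+\Omega_k(\La)}\in[0,1],\qquad
  \kappa_{jk}=\max\Big(\frac{k(d-j)}{j(d-k)},\frac{j(d-k)}{k(d-j)}\Big).
\]
Applied to both $\La$ and $\La^\ast$, the splitting theorem of \cite{german_split} reads as follows.

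\begin{known}[German]\label{t:B}
  For all $j,k\in[d-1]$ one has $\beta_k(\La)\leq\kappa_{jk}\beta_j(\La)$.
\end{known}

N.\,Moshchevitin \cite{moshchevitin} recently proved that the single exponent $\omega(\La)$ takes every value in $[0,+\infty]$; see also \cite{german_2026}. We determine the joint spectrum of all $d-1$ exponents.

\begin{theorem}\label{t:lattice_spectrum}
  Let $\beta_1,\ldots,\beta_{d-1}\in[0,1]$ and put $\beta_{jk}=\min(1,\kappa_{jk}\beta_j)$. A unimodular lattice with $\beta_k(\La)=\beta_k$ for all $k$ exists if and only if
  \begin{align}
    \beta_k&\leq\beta_{jk}&&\text{for all }j,k,\label{eq:two_term}\\
    (\beta_k-\beta_i)(\beta_k-\beta_j)&\leq(\beta_{ik}-\beta_k)(\beta_{jk}-\beta_k)&&\text{for all }i<k<j.\label{eq:three_term}
  \end{align}
\end{theorem}

Condition \eqref{eq:two_term} is Theorem \ref{t:B}. The right hand side of \eqref{eq:three_term} is at most $(1-\beta_k)^2$, and clearing denominators gives a relation which does not involve $d$.

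\begin{corollary}
  If $i<k<j$, then $\Omega_k(\La)\leq\Omega_i(\La)+\Omega_j(\La)+1$. In particular, every $\Omega_k(\La)$ is at most $\omega(\La)+\omega(\La^\ast)+1$.
\end{corollary}

Theorem \ref{t:B} allows $\Omega_2(\La)$ to be infinite while all the other exponents are finite. Hence for no $d\geq4$ does \eqref{eq:three_term} follow from \eqref{eq:two_term}.

\vskip 5mm
Section \ref{sec:local} collects the properties of $S_k$ that we need and shows how random lattices, each built for a single scale, can be glued into one lattice with a given profile. In Section \ref{sec:weighted} we describe the profiles of matrices and prove Theorems \ref{t:weighted_spectrum} and \ref{t:dyson}. In Section \ref{sec:lattices} we prove Theorems \ref{t:lattice_profiles} and \ref{t:lattice_spectrum}. The idea of prescribing a sublattice and completing it at random is also the basis of \cite{moshchevitin}. Our polygons are of the kind used by Grayson \cite{grayson}; such polygons appear together with Schubert conditions in \cite{breuillard_saxce} and \cite{solan}. Averaging over lattices defined by a congruence is a classical device from proofs of the Minkowski--Hlawka theorem.

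\section{Local properties of $S_k$ and gluing of scales}\label{sec:local}

Put $\vec 1=(1,\ldots,1)$.

\begin{proposition}\label{prop:S}
  The following statements hold with implied constants depending only on $d$.
  \begin{enumerate}[\upshape(i)]
    \item The sequence $-S_0,\ldots,-S_d$ is concave. Each $S_k(\La,\bt)$ is $d$-Lipschitz in $\bt$, and $S_k(\La,\bt+\lambda\vec 1)=S_k(\La,\bt)-k\lambda$.
    \item $-S_k(\La,\bt)=\max_{\vec Z}\min_I\big(\bt(I)-\log|Z_I|\big)+O(1)$, where $\vec Z$ runs either over all nonzero elements of $\bigwedge^k\La$, or only over the exterior products of $k$ independent vectors of $\La$.
    \item If $\La$ is unimodular, then $S_k(\La^\ast,-\bt)=S_{d-k}(\La,\bt)+\bt([d])+O(1)$ for $0\leq k\leq d$. In particular, $S_d(\La,\bt)=O(1)$ on $\cT$.
    \item $e^{-S_k(\La,\bt)}\ll|\La\cap\cB_\bt|$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Statement (i) follows from the definition and the inclusion $\cB_\bt\subset e^{|\bt-\bt'|}\cB_{\bt'}$. Statement (ii) is Mahler's theorem on compound parallelepipeds, and (iii) combines his duality theorem with Minkowski's second theorem; see \cite[Chapter IV]{schmidt_book} and \cite[Section 2]{german_split}. For (iv), let $\vec z_1,\ldots,\vec z_k$ be independent vectors realising the minima $\lambda_1,\ldots,\lambda_k$. The points $\sum c_j\vec z_j$ with integers $|c_j|\leq(d\lambda_j)^{-1}$ lie in $\cB_\bt$, and there are at least $\prod_{j\leq k}(d\lambda_j)^{-1}$ of them.
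\end{proof}

\begin{corollary}\label{cor:F}
  Each $F_k(\La,\cdot)$ is finite, positively homogeneous and $d$-Lipschitz, and
  \begin{equation}\label{eq:F_lipschitz}
    F_k(\La,\bt+\bt')\leq F_k(\La,\bt)+h_k(\bt').
  \end{equation}
  Moreover, $-S_k(\La,\bt)\leq F_k(\La,\bt)+o(|\bt|)$ as $|\bt|\to\infty$.
\end{corollary}

\begin{proof}
  Inequality \eqref{eq:F_lipschitz} follows from (ii). The rest follows from the definition and the Lipschitz property of $S_k$; for the last claim one uses a finite $\e$-net of the unit sphere.
\end{proof}

Upper bounds for profiles will come from counting points of random lattices. We denote expectation by $\Ex$.

\begin{lemma}\label{l:counting}
  Let $\cC\subset\R^d$ be invariant under translation by $\R\vec 1$. Let $\Phi_0(\bt),\ldots,\Phi_d(\bt)$ be a concave sequence for each $\bt\in\cC$, with $\Phi_j(\bt+\lambda\vec 1)=\Phi_j(\bt)+j\lambda$. If a random lattice $\La$ satisfies
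  \[
    \Ex\,|\La\cap\cB_\bt|\leq C\max_je^{\Phi_j(\bt)}\qquad\text{for all }\bt\in\cC,
  \]
  then $\Ex\,e^{-S_k(\La,\bt)}\ll_dCe^{\Phi_k(\bt)}$ for all $k$ and all $\bt\in\cC$.
\end{lemma}

\begin{proof}
  Adding $\lambda\vec 1$ to $\bt$ multiplies both sides of the desired inequality by $e^{k\lambda}$. By concavity we may therefore assume that $\Phi_k(\bt)=\max_j\Phi_j(\bt)$. Now apply Proposition \ref{prop:S}(iv).
\end{proof}

Let $\R^J$ be the coordinate subspace with index set $J$ and $\vol_J$ the Lebesgue measure on it (the unit mass at the origin if $J=\varnothing$). Let $A_{I,J}$ be the minor of an invertible matrix $A$ with rows $I$ and columns $J$. Applying $A$ and projecting to $\R^I$, we see that
\begin{equation}\label{eq:section}
  |A_{I,J}|\cdot\vol_J\big(A^{-1}\cB_\bt\cap\R^J\big)\leq2^de^{\bt(I)}.
\end{equation}

\begin{proposition}\label{prop:gluing}
  Let $X$ be a closed subset of the space of unimodular lattices and $\mu$ a Borel probability measure on $X$. Let $f_1,\ldots,f_{d-1}$ be positively homogeneous $d$-Lipschitz functions on a closed cone $\cC\subset\R^d$. Suppose that for every $k\in[d-1]$, $\be\in\cC$ and $\e>0$ there are probability measures $\mu_r$, $r\geq2$, on $X$ such that
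  \begin{enumerate}[\upshape(a)]
    \item each $\mu_r$ is absolutely continuous with respect to $\mu$, and $\mu_r\to\mu$ weakly as $r\to\infty$;
    \item $\int e^{-S_j(\La,\bt)}d\mu_r\ll e^{f_j(\bt)}$ uniformly in $j\in[d-1]$, $\bt\in\cC$ and $r$;
    \item for every large $r$ we have $-S_k(\La,r\be)>r(f_k(\be)-\e)$ for $\mu_r$-almost all $\La$.
  \end{enumerate}
  Then some $\La\in X$ has $F(\La)=f$ on $\cC$. It can be chosen outside any given closed $\mu$-null sets $Z_1,Z_2,\ldots$
\end{proposition}

\begin{proof}
  Let $\cG(\alpha,T,T')$ be the set of $\La\in X$ such that
  \[
    -S_j(\La,\bt)<f_j(\bt)+\alpha|\bt|\qquad\text{for all }j\in[d-1],\ \bt\in\cC,\ T\leq|\bt|\leq T'.
  \]
  It is open if $T'$ is finite. For every family satisfying (b) and every $\alpha>0$,
  \begin{equation}\label{eq:tail}
    \lim_{T\to\infty}\ \sup_r\,\mu_r\big(X\setminus\cG(\alpha,T,\infty)\big)=0.
  \end{equation}
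  Indeed, fix a maximal $1$-separated subset of $\cC$. If $\La\notin\cG(\alpha,T,\infty)$, then $-S_j(\La,\bt)\geq f_j(\bt)+\alpha|\bt|-2d-\alpha$ for some $j$ and some $\bt$ in this subset with $|\bt|\geq T-1$. For given $j$ and $\bt$ this event has measure $\ll e^{-\alpha|\bt|}$ by Markov's inequality, and the sum of these bounds converges.

  Let $(k_\nu,\be_\nu)$ be a sequence which takes each value in a countable dense subset of $[d-1]\times\cC$ infinitely often. We construct open sets $O_\nu$, numbers $T_\nu$, and compact sets
  \[
    C_\nu\subset O_\nu\cap\cG(1/\nu,T_\nu,\infty)\qquad\text{with}\quad\mu(C_\nu)>0.
  \]
  Take $O_1=X$. Then $T_1$ and $C_1$ exist by \eqref{eq:tail} and absolute continuity.

  Given $O_\nu,T_\nu,C_\nu$, consider the measures $\mu_r$ attached to $(k_\nu,\be_\nu,1/\nu)$. By \eqref{eq:tail} choose $T_{\nu+1}\geq T_\nu+1$ so that the complement of
  \[
    \cG'=\cG\big(1/(\nu+1),T_{\nu+1},\infty\big)
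  \]
  has $\mu_r$-measure less than $\mu(C_\nu)/2$ for all $r$. The open set $O_\nu\cap\cG(1/\nu,T_\nu,T_{\nu+1})$ contains $C_\nu$, so by (a) its $\mu_r$-measure exceeds $\mu(C_\nu)/2$ for large $r$. Fix such an $r=r_\nu\geq\nu$ for which (c) holds as well. Remove from this open set the set $Z_\nu$ and the lattices violating the inequality in (c). What remains is an open set $O'$ of the same $\mu_r$-measure. Hence $\mu_r(O'\cap\cG')>0$, and so $\mu(O'\cap\cG')>0$. Let $C_{\nu+1}$ be a compact subset of $O'\cap\cG'$ of positive $\mu$-measure, and let $O_{\nu+1}$ be an open neighbourhood of it with compact closure contained in $O'$.

  The sets $O_\nu$ have a common point $\La$. It avoids all the $Z_\nu$ and belongs to every $\cG(1/\nu,T_\nu,T_{\nu+1})$, so $F(\La)\leq f$ on $\cC$. The inequalities from (c) give $F_k(\La,\be)\geq f_k(\be)$ on a dense set of pairs $(k,\be)$, hence everywhere.
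\end{proof}

\section{Weighted exponents and profiles of matrices}\label{sec:weighted}

Put $N=[n]$, $M=[d]\setminus[n]$, and
\[
  \cC=\big\{\bt\in\R^d \,\big|\, \tau_1\geq\ldots\geq\tau_n,\ \ \tau_{n+1}\geq\ldots\geq\tau_d\big\}.
\]
This cone contains $\bt_{s,t}$ for all $s,t>0$ and all weights. For $\bt\in\cC$,
\begin{equation}\label{eq:trivial_J}
  \bt(J)\leq\bt([\,|J|\,])\qquad\text{if }J\subset N\text{ or }J\supset N.
\end{equation}

We note some immediate properties of polygons. Taking $I=J$ in \eqref{eq:g} gives $g_J(\bt)\leq\bt(J)$. Since $h_j(\bt)$ is concave in $j$, it follows that $\bt([j])\leq\Phi_j(\bt)\leq h_j(\bt)$. In particular, $\Phi_0=0$ and $\Phi_d(\bt)=\bt([d])$. Each $\Phi_j$ is $d$-Lipschitz and nondecreasing in every $\tau_i$, and
\[
  \Phi_j(\bt+\lambda\vec 1)=\Phi_j(\bt)+j\lambda,\qquad
  \Phi^{K,r\bx,rc}(r\bt)=r\,\Phi^{K,\bx,c}(\bt)\quad(r>0).
\]

\begin{theorem}\label{t:matrix_profiles}
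  A tuple $f$ of functions on $\cC$ is the restriction of $F(\La_\Theta)$ for some $\Theta\in\R^{n\times m}$ if and only if
  \[
    f=\sup_{(K,\bx,c)\in\cF}\Phi^{K,\bx,c}
  \]
  for a nonempty family $\cF$ of admissible triples which is closed under the maps $(K,\bx,c)\mapsto(K,r\bx,rc)$, $r>0$. The entries of $\Theta$ can be taken algebraically independent.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Lower bounds for the profile}

\begin{proposition}\label{prop:lower}
  If $F_k(\La_\Theta,\bx)\geq c$, then there is a $k$-element set $K$ such that $(K,\bx,c)$ is admissible and $F(\La_\Theta)\geq\Phi^{K,\bx,c}$.
\end{proposition}

\begin{proof}
  By Proposition \ref{prop:S}(ii), along some sequence $r\to\infty$ there are numbers $c_r\to c$ and rank $k$ sublattices of $\La_\Theta$ whose Pl\"ucker vectors satisfy
  \[
    |Z_I|\leq e^{r(\bx(I)-c_r)}\qquad\text{for all }I.
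  \]
  Each of these sublattices has a basis $(\vec z_i)_{i\in K}$ in echelon form, which means that the last nonzero coordinate of $\vec z_i$ is the $i$-th one. This coordinate is an integer $q_i$, because $U(Y)$ is upper unitriangular. Passing to a subsequence, we assume that $K$ is constant. From $|Z_K|=\prod|q_i|\geq1$ we get $c_r\leq\bx(K)$, so the triple is admissible.

  The exterior product of the first $a$ columns of $U(Y)$ is $\vec e_1\wedge\ldots\wedge\vec e_a$. Hence
  \begin{equation}\label{eq:flag}
    -S_a(\La_\Theta,\bt)\geq\bt([a])-O(1)\qquad(0\leq a\leq d).
  \end{equation}
  For $J=[a]\cup(K\cap[b])$ consider the nonzero element
  \[
    \vec Z^J=\vec e_1\wedge\ldots\wedge\vec e_a\wedge\bigwedge_{i\in K,\ a<i\leq b}\vec z_i
  \]
  of $\bigwedge^{|J|}\La_\Theta$. Its coordinate $Z^J_I$ vanishes unless $I\preceq J$. If $I\preceq J$, then $I=[a]\cup I'$ with $I'\subset[b]\setminus[a]$. Put
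  \[
    \tilde I=(K\cap[a])\cup I'\cup(K\setminus[b]).
  \]
  The determinant $Z_{\tilde I}$ is block triangular with three diagonal blocks. The middle one has determinant $\pm Z^J_I$, and the other two are triangular with the $q_i$ on the diagonal. Therefore $|Z^J_I|\leq|Z_{\tilde I}|$. Since $\bx(\tilde I)=\bx(I)+\bx(K)-\bx(J)$, Proposition \ref{prop:S}(ii) gives
  \[
    -S_{|J|}(\La_\Theta,r\bt)\geq r\big(g_J(\bt)+c_r-c\big)-O(1).
  \]
  Together with \eqref{eq:flag} and the concavity of $-S_j$ in $j$, this shows that $-S_j(\La_\Theta,r\bt)\geq r\Phi_j(\bt)-o(r)$ along our sequence, for all $j$ and $\bt$.
\end{proof}

\subsection{Random matrices with a prescribed polygon}

Fix an admissible triple $(K,\bx,c)$, and write $g^r_J$, $\Phi^r_j$ for the functions attached to $(K,r\bx,rc)$. In this subsection implied constants do not depend on $r$ or $\bt$. The lattices $\La_\Theta$ form a torus $\R^{n\times m}/\Z^{n\times m}$, whose Haar probability measure we denote by $\mu$.

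\begin{proposition}\label{prop:random_matrix}
  There are random matrices $\Theta=\Theta_r$, $r\geq2$, whose laws on the torus are absolutely continuous and converge weakly to $\mu$, and such that for all $j$ and all $\bt\in\cC$
  \[
    \Ex\,e^{-S_j(\La_\Theta,\bt)}\ll e^{\Phi^r_j(\bt)},\qquad
    -S_j(\La_\Theta,\bt)\geq\Phi^r_j(\bt)-\log r-O(1).
  \]
\end{proposition}

Write $i\trianglelefteq j$ if $i\leq j$ and we do not have simultaneously $i\notin K$, $j\in K$. This is a partial order on $[d]$. The lower set generated by $j$ is $[j]$ if $j\notin K$, and $K\cap[j]$ if $j\in K$. So the lower sets are exactly the elements of $\cJ(K)$. Let $\cA$ be the algebra of matrices supported on the positions $(i,j)$ with $i\trianglelefteq j$. It preserves $\R^J$ for each $J\in\cJ(K)$.

Choose a prime $p$ with
\begin{equation}\label{eq:p}
  re^{r(\bx(K)-c)}\leq p\leq2re^{r(\bx(K)-c)}.
\end{equation}
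By admissibility $p\geq r$. We use three independent random objects.

\begin{enumerate}[1.]
  \item The lattice $\Ga=U(\vec u\vec v^\top/p)\Z^d$. Here $\vec u\in\Z^N$ is supported on $N\setminus K$, $\vec v\in\Z^M$ is supported on $M\cap K$, and their entries on these sets are independent and uniform in $\{0,\ldots,p-1\}$.
  \item The matrix $H=\diag(H_N,H_M)\,U(\Xi)\in\cA$, with blocks indexed by $N$ and $M$. The diagonal entries of $H_N,H_M$ are uniform in $[1,2]$. The entries of $H_N,H_M,\Xi$ in the positions $i\trianglelefteq j$, $i\neq j$, are uniform in $[0,1]$. All these are independent, and the other entries are zero.
  \item The matrix $R=D_{r\bx}R_0D_{-r\bx}$. Here $R_0$ is uniform in a fixed closed ball of upper unitriangular matrices on which no minor with $I\preceq J$ vanishes.
\end{enumerate}

Such a ball exists. Indeed, for a general upper triangular matrix the minor with $I\preceq J$ contains the product of the entries $(i_l,j_l)$ as a monomial, and rescaling the columns makes the matrix unitriangular. Thus
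\begin{equation}\label{eq:minors}
  |R_{I,J}|\asymp e^{r(\bx(I)-\bx(J))}\ \text{ if }I\preceq J,\qquad R_{I,J}=0\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{l:intensity}
  Put $\theta_J=1$ if $J\subset N$ or $J\supset N$, and $\theta_J=1/p$ otherwise. For every Borel set $\cQ\subset\R^d$,
  \[
    \Ex\,|H\Ga\cap\cQ|\ll\sum_{J\in\cJ(K)}\theta_J\vol_J(\cQ\cap\R^J).
  \]
\end{lemma}

\begin{proof}
  For $\vec z\in\R^d$ put $\|\vec z\|_i=\max_{j\trianglerighteq i}|z_j|$ and $J(\vec z)=\{i\mid\|\vec z\|_i>0\}\in\cJ(K)$. Both $H$ and $H^{-1}$ are bounded elements of $\cA$, so $\|H\vec z\|_i\asymp\|\vec z\|_i$.

  The map $\Xi\mapsto H_N\Xi$ is triangular on the allowed entries, with determinant at least $1$. Hence $H$ has a bounded density on $\cA$. Its law is therefore at most a constant times the law of an element of $\cA$ with independent entries uniform in a fixed interval. For the latter law the coordinates of $H\vec z$ are independent. It follows that, for a fixed $\vec z$ with $J(\vec z)=J$, the vector $H\vec z$ has density $\ll\prod_{i\in J}\|\vec z\|_i^{-1}$ on $\R^J$, and this density vanishes at $\vec w$ unless $\|\vec w\|_i\asymp\|\vec z\|_i$ for all $i$.

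  We sum these densities over $\vec z\in\Ga$ at a point $\vec w$ and put $t_i=\|\vec w\|_i$. It suffices to prove, for nonempty $J\in\cJ(K)$ and positive $t_i$, that
  \begin{equation}\label{eq:dyadic}
    \Ex\,\big|\{\vec z\in\Ga\mid J(\vec z)=J,\ \|\vec z\|_i\asymp t_i\text{ for }i\in J\}\big|\ll\theta_J\Pi,
    \qquad\Pi=\prod_{i\in J}t_i.
  \end{equation}
  The points of $\Ga$ are
  \[
    \vec z=\big(\vec y+\langle\vec v,\vec x\rangle\vec u/p,\ \vec x\big),\qquad\vec y\in\Z^N,\ \vec x\in\Z^M.
  \]
  We divide the points counted in \eqref{eq:dyadic} into three classes. The lower bounds on the $t_i$ stated for a class hold whenever that class can be nonempty.

  The first class consists of the points for which $\vec x$ is zero or has a nonzero coordinate outside $K$. Then $J\subset N$ or $J\supset N$, respectively, and all $t_i\gg1$. For each $\vec x$ the remaining coordinates run through a translate of $\Z^N$. So there are $\ll\Pi=\theta_J\Pi$ such points.

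  For all other points $\vec x$ is nonzero and supported on $K$. Then $N\cap K\subset J$ and $J\setminus K\subset N$. Also $z_i\in\Z$ and $t_i\gg1$ for $i\in J\cap K$.

  The second class consists of those of them with $p\mid\langle\vec v,\vec x\rangle$. These are integer points, so all $t_i\gg1$ and there are $\ll\Pi$ candidates. A candidate with $\vec x\not\equiv\vec 0\pmod p$ satisfies the divisibility with probability $1/p$. If $\vec x\equiv\vec 0\pmod p$, the coordinate with index $\max J$ is a nonzero multiple of $p$, which leaves $\ll\Pi/p$ candidates. So this class contributes $\ll\Pi/p$.

  In the third class $p\nmid\langle\vec v,\vec x\rangle$. For $i\in J\setminus K$ we have $z_i\in p^{-1}\Z$ and $t_i\gg1/p$. So there are $\ll p^{|J\setminus K|}\Pi$ candidates. Given $\vec v$, each of them lies in $\Ga$ for at most one of the $p^{|N\setminus K|}$ values of $\vec u$. Since $|N\setminus K|-|J\setminus K|=|N\setminus J|$, this class contributes $\ll p^{-|N\setminus J|}\Pi\leq\theta_J\Pi$.
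\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random_matrix}]
  Put $\La=RH\Ga$ and let $\bt\in\cC$. By Lemma \ref{l:intensity}, \eqref{eq:section} and \eqref{eq:minors},
  \[
    \Ex\,|\La\cap\cB_\bt|\ll\sum_{J\in\cJ(K)}\theta_J\exp\Big(r\bx(J)+\min_{I\preceq J}(\bt-r\bx)(I)\Big).
  \]
  A term with $\theta_J=1/p$ is at most $e^{g^r_J(\bt)}$ by \eqref{eq:p}. A term with $\theta_J=1$ is at most $e^{\bt(J)}$, and \eqref{eq:trivial_J} applies. So every term is at most $\exp\Phi^r_{|J|}(\bt)$, and Lemma \ref{l:counting} gives
  \begin{equation}\label{eq:upper_La}
    \Ex\,e^{-S_j(\La,\bt)}\ll e^{\Phi^r_j(\bt)}.
  \end{equation}

  For $J\in\cJ(K)$, the points $(\vec y,\vec x)\in\Z^J$ with $p\mid\langle\vec v,\vec x\rangle$ belong to $\Ga$ and form a subgroup of index at most $p$ in $\Z^J$. Since $H$ is bounded and preserves $\R^J$, the image of this subgroup under $RH$ has Pl\"ucker coordinates $|Z_I|\ll p|R_{I,J}|$. By \eqref{eq:p}, \eqref{eq:minors} and Proposition \ref{prop:S}(ii),
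  \begin{equation}\label{eq:lower_La}
    -S_{|J|}(\La,\bt)\geq g^r_J(\bt)-\log r-O(1).
  \end{equation}

  Next we replace $\La$ by the lattice of a matrix. Write $R=\diag(R_N,R_M)U(W)$. The matrices $R_NH_N$ and $R_MH_M$ are upper triangular with diagonal entries in $[1,2]$. Column reduction gives integer upper unitriangular matrices $Q_N,Q_M$, depending measurably on these two matrices alone, such that
  \[
    G=\diag(R_NH_NQ_N,\,R_MH_MQ_M)
  \]
  has entries in $[0,2]$. Multiplying out, we find
  \[
    \La=G\,U(Y)\Z^d,\qquad Y=Q_N^{-1}\big(H_N^{-1}WH_M+\Xi+\vec u\vec v^\top/p\big)Q_M.
  \]
  Let $\Theta$ be $Y$ with its rows in reverse order. For $\bt\in\cC$ the matrices $D_{-\bt}G^{\pm1}D_\bt$ are bounded, because $G$ is block diagonal and upper triangular. Hence $S_j(\La_\Theta,\bt)=S_j(\La,\bt)+O(1)$ on $\cC$. The first inequality of the Proposition now follows from \eqref{eq:upper_La}. The second follows from \eqref{eq:lower_La}, \eqref{eq:flag} and concavity.

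  Conditionally on $R_N,R_M,H,\vec u,\vec v$, the matrix $W$ has a density, and $Y$ is an invertible affine function of $W$. So the law of $Y$ is absolutely continuous.

  It remains to show that $\Ex\,e^{2\pi i\langle A,Y\rangle}\to0$ for every nonzero $A\in\Z^{n\times m}$, where $\langle\cdot,\cdot\rangle$ is the entrywise inner product. Condition on $R,H_N,H_M$ and put $A'=(Q_N^{-1})^\top AQ_M^\top$. The conditional expectation has modulus
  \[
    \big|\Ex\,e^{2\pi i\langle A',\Xi\rangle}\big|\cdot\big|\Ex\,e^{2\pi i\,\vec u^\top A'\vec v/p}\big|.
  \]
  The first factor is zero unless $A'$ is supported on $(N\setminus K)\times(M\cap K)$. In that case the second factor is the probability that $A'\vec v\equiv\vec 0\pmod p$. If $p>|A|$, then $A'\not\equiv0\pmod p$, and this probability is at most $1/p\leq1/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:matrix_profiles}]
  Given $\Theta$, let $\cF$ consist of all admissible triples whose polygon is at most $F(\La_\Theta)$. It is closed under scaling. Proposition \ref{prop:lower} with $c=F_k(\La_\Theta,\bx)$ gives a triple in $\cF$ with $\Phi_k(\bx)\geq g_K(\bx)=c$. So the supremum over $\cF$ equals $F(\La_\Theta)$.

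  Conversely, the supremum $f$ over a family $\cF$ as in the theorem is finite, positively homogeneous and $d$-Lipschitz. Given $k,\be,\e$, choose a triple in $\cF$ with $\Phi_k(\be)>f_k(\be)-\e$. Then $\Phi^r\leq f$ and $\Phi^r_k(r\be)=r\Phi_k(\be)$. Hence the laws provided by Proposition \ref{prop:random_matrix} satisfy conditions (a)--(c) of Proposition \ref{prop:gluing}, with $X$ the torus. For the sets $Z_\nu$ we take the images of the zero sets in $[0,1]^{n\times m}$ of the nonzero integer polynomials.
\end{proof}

\subsection{Dual problem}\label{sec:dual}

Define involutions on vectors, subsets of $[d]$, and tuples of functions by
\[
  \bt^\ast=(-\tau_d,\ldots,-\tau_1),\qquad I^\ast=\{d+1-i\mid i\notin I\},\qquad
  f^\ast_k(\bt^\ast)=f_{d-k}(\bt)-\bt([d]).
\]
The lattice $\La_{\Theta^\top}$ is obtained from $\La_\Theta^\ast$ by reversing the order of the coordinates and changing some signs. So Proposition \ref{prop:S}(iii) gives
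\begin{equation}\label{eq:dual_profile}
  F(\La_{\Theta^\top})=F(\La_\Theta)^\ast.
\end{equation}
We have $\bt^\ast(I^\ast)=\bt(I)-\bt([d])$ and $[i]^\ast=[d-i]$. The map $I\mapsto I^\ast$ preserves $\preceq$ and sends $[a]\cup(K\cap[b])$ to $[d-b]\cup(K^\ast\cap[d-a])$. Hence
\begin{equation}\label{eq:dual_polygon}
  \big(\Phi^{K,\bx,c}\big)^\ast=\Phi^{K^\ast,\,\bx^\ast,\,c-\bx([d])},
\end{equation}
and the triple on the right is admissible. Finally, $\bt_{s,t}^\ast$ is the vector $\bt_{t,s}$ formed with the weights $(\br,\bs)$. Therefore $\ex(f^\ast)$, computed for $(\br,\bs)$, is $\ex(f)$ with its halves exchanged.

\begin{proposition}\label{prop:exponents}
  We have $\pmb\Omega(\Theta)=\ex(F(\La_\Theta))$. Moreover, $F_k(\La_\Theta,\bt_{1,\gamma})\geq0$ for every finite $\gamma\leq\Omega_k$.
\end{proposition}

\begin{proof}
  Write $F=F(\La_\Theta)$. By Proposition \ref{prop:S}(ii), $F_k(\bt_{1,\gamma})>0$ implies $\gamma\leq\Omega_k$, and $\gamma<\Omega_k$ implies $F_k(\bt_{1,\gamma})\geq0$. By continuity the latter also holds at $\gamma=\Omega_k$ if $\Omega_k$ is finite. For $\e>0$ all coordinates of $\bt_{-\e,\e}$ are negative, so \eqref{eq:F_lipschitz} gives $F_k(\bt_{1+\e,\gamma-\e})>F_k(\bt_{1,\gamma})$. By homogeneity, $\Omega_k$ is thus the first supremum in \eqref{eq:ex}. For $\Omega_k^\top$ apply this to $\Theta^\top$ and use \eqref{eq:dual_profile}.
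\end{proof}

\subsection{Application to the joint spectrum}

\begin{lemma}\label{l:E}
  The vector $\vec E(K,\gamma)$ is nondecreasing in $\gamma$ as long as $K$ is $\gamma$-admissible. Its first $|K|$ coordinates are equal to $\gamma$.
\end{lemma}

\begin{proof}
  We may assume that $\gamma$ is finite. Put $\bx=\bt_{1,\gamma}$ and let $J=[a]\cup(K\cap[b])$. If $I\preceq J$, then $I\supset[a]$, so $J\subset I\cup K$. Each $\xi_i$ is nonincreasing in $\gamma$, so $\bx(J)-\bx(K)-\bx(I)$ is nondecreasing in $\gamma$. This proves the first claim.

  We have $g_K(\bt_{1+\e,\gamma-\e})>0$. By concavity $\Phi_j(\bt_{1+\e,\gamma-\e})>0$ for $1\leq j\leq|K|$, so the first $|K|$ coordinates are at least $\gamma$.

  For the reverse inequality it suffices, by monotonicity of $\Phi_j$, to show that $\Phi_j(s\bx)\leq0$ for $s>0$. Since $\gamma\geq1$, we have $\bx([i])\leq0$ for all $i$. Also $\bx(J)\leq\bx(K)$. Indeed, if $a\leq n\leq b$, then $J$ is obtained from $K$ by adding elements of $N$ and deleting elements of $M$. Otherwise \eqref{eq:trivial_J} gives $\bx(J)\leq0\leq\bx(K)$. Now
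  \[
    g_J(s\bx)=\bx(J)-\bx(K)+\min_{I\preceq J}(s-1)\bx(I)\leq0,
  \]
  as one sees by taking $I=[\,|J|\,]$ if $s\geq1$, and $I=J$ if $s<1$.
\end{proof}

In particular, condition (ii) of Theorem \ref{t:weighted_spectrum} contains the chain $\Omega_1\geq\ldots\geq\Omega_{d-1}$.

\begin{proof}[Proof of Theorem \ref{t:weighted_spectrum}]
  Assume (i). For each finite $\gamma\in[1,\gamma_k]$, Propositions \ref{prop:exponents} and \ref{prop:lower} give a $\gamma$-admissible $k$-element set $K$ with $\vec w\geq\vec E(K,\gamma)$. If $\gamma_k$ is finite, take $\gamma=\gamma_k$. Otherwise one set $K$ serves for an unbounded set of $\gamma$. It is then $\infty$-admissible, and $\vec w\geq\vec E(K,\infty)$ by Lemma \ref{l:E}. The same argument for $\Theta^\top$ gives $K'$. So (ii) holds.

  Assume (ii). By Lemma \ref{l:E}, $\vec w$ is the maximum of the $2d-2$ vectors occurring there. This is (iii).

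  Assume (iii). By Section \ref{sec:dual}, in particular by \eqref{eq:dual_polygon}, each $\vec E^\top(K,\gamma)$ with finite $\gamma$ equals $\ex(\Phi)$ for some polygon $\Phi$. Hence $\vec w$ is the supremum of $\ex(\Phi)$ over a nonempty family of polygons. By \eqref{eq:ex}, scaling a triple does not change $\ex(\Phi)$, and $\ex$ commutes with suprema. So $\vec w=\ex(f)$ for a tuple $f$ as in Theorem \ref{t:matrix_profiles}. That theorem and Proposition \ref{prop:exponents} give (i), with algebraically independent entries.
\end{proof}

\subsection{The optimal weighted Dyson inequality}

\begin{lemma}\label{l:singleton}
  Let $\gamma\in[1,+\infty]$. Every $\gamma$-admissible one-element set $K$ satisfies $\vec E(K,\gamma)\geq\vec E(\{d\},\gamma)$. The coordinates $\delta_1$ and $\delta_{d-1}$ of $\vec E(\{d\},\gamma)$ are $\phi_{\br,\bs}(\gamma)$ and $\psi_{\br,\bs}(\gamma)$.
\end{lemma}

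\begin{proof}
  By Lemma \ref{l:E} we may assume that $\gamma$ is finite. Put $\bx=\bt_{1,\gamma}$. The set $K=\{b\}$ is $\gamma$-admissible exactly when $b>n$. By \eqref{eq:trivial_J}, the sets $J\subset N$ and $J\supset N$ do not affect the polygon on $\cC$. The remaining sets are $J_l=[n-l]\cup\{b\}$, $l\in[n]$, and
  \[
    g_{J_l}(\bt)=\bt([n-l])+\min_{n-l<i\leq b}(\tau_i-\xi_i).
  \]
  This is smallest for $b=d$, which proves the first claim.

  Let $b=d$ and $\bt=\bt_{s,t}$. If $s<t$, then $\Phi_j(\bt)\geq j(s-t)/d>s-t$ for $j<d$, so $\delta_1,\delta_{d-1}\geq1$. Suppose that $\delta=s/t>1$. Then $\bt([i])\leq s-t=\Phi_d(\bt)$ for all $i$, and by the definition of the polygon
  \begin{align*}
    \Phi_{d-1}(\bt)>s-t&\iff g_{J_l}(\bt)>s-t\ \text{ for some }l,\\
    \Phi_1(\bt)>s-t&\iff g_{J_l}(\bt)>(n-l+1)(s-t)\ \text{ for some }l.
  \end{align*}
  Let $q\geq1$, $P_l=\rho_1+\ldots+\rho_l$, and $z=q(\delta-1)+1-P_l>0$. The inequality $g_{J_l}(\bt)>q(s-t)$ says that $\rho_i(\gamma-t)>tz$ for all $i\leq l$ and $\sigma_j(s-1)>tz$ for all $j$. Equivalently,
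  \[
    \gamma^{-1}\big(1+z\rho_l^{-1}\big)<t^{-1}<\delta-z\sigma_m^{-1}.
  \]
  Put $w=\rho_l^{-1}+\sigma_m^{-1}\gamma>\gamma$. A positive solution $t$ exists if and only if $1+zw<\gamma\delta$, that is,
  \[
    \delta<\frac{(q-1+P_l)w-1}{qw-\gamma}\,.
  \]
  For $l=n$, $q=1$ the right hand side is at least $1$. Taking $q=1$ and $q=n-l+1$, and maximising over $l$, we obtain the two formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dyson}]
  Apply Lemma \ref{l:singleton} with the weights exchanged. Condition (ii) of Theorem \ref{t:weighted_spectrum} with $k=1$ then gives \eqref{eq:sharp_dyson}. By condition (iii), $\vec E^\top(\{d\},\delta)=\pmb\Omega(\Theta)$ for some $\Theta$. This matrix has $\omega^\top=\delta$ by Lemma \ref{l:E}, and gives equality in both inequalities \eqref{eq:sharp_dyson}.

  The first inequality \eqref{eq:sharp_dyson}, for $\Theta$ and for $\Theta^\top$, shows that $(\omega,\omega^\top)$ lies in the stated set. If $(\gamma,\delta)$ is a point of that set, then the maximum of $\vec E(\{d\},\gamma)$ and $\vec E^\top(\{d\},\delta)$ equals $\pmb\Omega(\Theta)$ for some $\Theta$. For this matrix $\omega=\max(\gamma,\phi_{\bs,\br}(\delta))=\gamma$ and $\omega^\top=\max(\phi_{\br,\bs}(\gamma),\delta)=\delta$.
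\end{proof}

\section{Lattice exponents and profiles of lattices}\label{sec:lattices}

For $j,k\in[d-1]$ put
\[
  \chi_{jk}=\min\Big(\frac jk,\frac{d-j}{d-k}\Big).
\]
Condition (iii) of Theorem \ref{t:lattice_profiles} says that $f_j\geq\chi_{jk}f_k$ for all $j,k$. By concavity, the functions $h_j$ satisfy it on $\cT$.

\subsection{Random lattices with a prescribed sublattice}

Let $X$ now be the space of all unimodular lattices and $\mu$ its invariant probability measure. Fix $k\in[d-1]$. In this subsection block matrices have diagonal blocks of sizes $k$ and $d-k$. Let $L$ be the group of the matrices $\diag(A_1,A_2)U(Y)$ with $\det A_1=\det A_2=1$, and put
\[
  B_t=\diag\big(e^{t/k}\vec I_k,\,e^{-t/(d-k)}\vec I_{d-k}\big).
\]
The orbit $L\Z^d$ carries an $L$-invariant probability measure $\mu_L$. It is the law of $\Ga=\diag(A_1,A_2)U(Y)\Z^d$, where $A_1,A_2$ are Haar distributed in fundamental domains of $\mathrm{SL}_k(\Z)$, $\mathrm{SL}_{d-k}(\Z)$, the matrix $Y$ is uniform in the unit cube, and the three are independent.

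\begin{lemma}\label{l:siegel}
  For every convex body $\cQ$ symmetric about the origin,
  \[
    \int|\Ga\cap\cQ|\,d\mu_L\leq1+\vol_{[k]}(\cQ\cap\R^{[k]})+\vol(\cQ).
  \]
  Furthermore, the image of $\mu_L$ under $B_t$ converges weakly to $\mu$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
  The points of $\Ga$ are $(A_1(\vec y+Y\vec x),A_2\vec x)$ with integer $\vec x,\vec y$. If $\vec x\neq\vec 0$, then $Y\vec x$ is uniform modulo $\Z^k$. So the integral equals
  \[
    1+\Ex\sum_{\vec y\neq\vec 0}\mathbf 1_\cQ(A_1\vec y,\vec 0)+\Ex\sum_{\vec x\neq\vec 0}V(A_2\vec x),
  \]
  where $V(\vec w)$ is the $k$-dimensional volume of the section of $\cQ$ over $\vec w\in\R^{d-k}$. Siegel's theorem \cite{siegel} states that, in dimension at least $2$, the mean of the sum of an integrable function over the nonzero points of a random unimodular lattice equals its integral. In dimension $1$ the sum over $\Z\setminus\{0\}$ is at most the integral, provided the function is even and nonincreasing on $[0,+\infty)$. Our functions have this property, $V$ by Brunn's theorem. The inequality follows.

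  By the equidistribution of expanding horospheres \cite[Proposition 2.2.1]{kleinbock_margulis}, for every $\Ga\in X$ and every compactly supported continuous function $\phi$ on $X$,
  \[
    \int_{[0,1]^{k\times(d-k)}}\phi\big(B_tU(Y)\Ga\big)\,dY\to\int\phi\,d\mu\qquad(t\to+\infty).
  \]
  Integrate this against $\mu_L$, which is invariant under every $U(Y)$, and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice_profiles}]
  A profile satisfies (i) and (ii) by Corollary \ref{cor:F}. On $\cT$ the sequence $-S_k$ is concave with $S_0=0$ and $S_d=O(1)$. This gives nonnegativity and (iii), as in \cite[Section 2]{german_split}.

  Conversely, let $f$ satisfy (i)--(iii). By (ii) each $f_k$ is $d$-Lipschitz. We verify the hypothesis of Proposition \ref{prop:gluing} for the cone $\cT$. Fix $k$ and $\be\in\cT$, and put $c=f_k(\be)$. Then $c\leq h_k(\be)$ by (i) and (ii). Let $\Ga$ have law $\mu_L$. Let $R_0$ be independent of $\Ga$ and Haar distributed in a fixed compact subset of $\mathrm{SL}_d(\R)$ with nonempty interior on which no minor vanishes. Define $\mu_r$ as the law of
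  \[
    \La=A\Ga,\qquad A=D_{r\be}\,R_0\,B_{\log r-rc}.
  \]
  It is absolutely continuous because the law of $R_0$ is. For all $k$-element sets $I$,
  \begin{equation}\label{eq:A_minors}
    |A_{I,[k]}|\asymp re^{r(\be(I)-c)}.
  \end{equation}

  Up to sign, these minors are the Pl\"ucker coordinates of the sublattice $A(\Ga\cap\R^{[k]})$. Hence $-S_k(\La,r\be)\geq rc-\log r-O(1)$, which gives (c).

  By the Iwasawa decomposition $A\in OB_tL$, where $O\in\mathrm{SO}(d)$ and $e^t$ is the Euclidean norm of $(A_{I,[k]})_I$. By \eqref{eq:A_minors}, $e^t\gg re^{r(h_k(\be)-c)}\geq r$. Given $R_0$, the law of $\La$ is the image of $\mu_L$ under $OB_t$. By Lemma \ref{l:siegel} and compactness of $\mathrm{SO}(d)$, these images converge to $\mu$ as $t\to+\infty$ uniformly in $O$. This gives (a).

  For $\bt\in\R^d$ put $g(\bt)=rc-h_k(r\be-\bt)$. By Lemma \ref{l:siegel}, \eqref{eq:section} and \eqref{eq:A_minors},
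  \[
    \Ex\,|\La\cap\cB_\bt|\ll1+e^{g(\bt)}+e^{\bt([d])}.
  \]
  Apply Lemma \ref{l:counting} on $\R^d$ to the least concave sequence $\Phi_j(\bt)$ lying above the points $(0,0)$, $(k,g(\bt))$, $(d,\bt([d]))$. For $\bt\in\cT$, conditions (i) and (ii) give $g(\bt)\leq f_k(\bt)$, and so by (iii)
  \[
    \Phi_j(\bt)=\chi_{jk}\max(0,g(\bt))\leq\chi_{jk}f_k(\bt)\leq f_j(\bt).
  \]
  This gives (b).
\end{proof}

\subsection{Application to the joint spectrum}

It is shown in \cite[Section 4.2]{german_split} that
\[
  \beta_k(\La)=\limsup_{\bt\in\cT,\ |\bt|\to\infty}\frac{-S_k(\La,\bt)}{h_k(\bt)}\,.
\]
Since $h_k(\bt)\asymp|\bt|$ on $\cT$, Corollary \ref{cor:F} turns this into
\begin{equation}\label{eq:beta}
  \beta_k(\La)=\max_{\bt\in\cT\setminus\{\vec 0\}}\frac{F_k(\La,\bt)}{h_k(\bt)}\,.
\end{equation}
Fix numbers $\beta_1,\ldots,\beta_{d-1}\in[0,1]$.

\begin{lemma}\label{l:direction}
  A unimodular lattice with $\beta_k(\La)=\beta_k$ for all $k$ exists if and only if for each $k$ there is a nonzero $\bx\in\cT$ such that
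  \begin{equation}\label{eq:direction}
    \beta_kh_k(\bx)\leq h_k(\bx-\bt)+\frac{\beta_j}{\chi_{jk}}h_j(\bt)\qquad\text{for all }j\in[d-1],\ \bt\in\cT.
  \end{equation}
\end{lemma}

\begin{proof}
  Given such a lattice, let $\bx$ attain the maximum in \eqref{eq:beta}. Then \eqref{eq:direction} follows from $F_k(\bx)\leq h_k(\bx-\bt)+F_k(\bt)$ and $\chi_{jk}F_k\leq F_j\leq\beta_jh_j$.

  Conversely, let $\bx_k$ satisfy \eqref{eq:direction} for each $k$, and put
  \[
    f_j(\bt)=\max_k\ \sup_{r>0}\ \chi_{jk}\max\big(0,\ r\beta_kh_k(\bx_k)-h_k(r\bx_k-\bt)\big).
  \]
  By \eqref{eq:direction} and homogeneity $f_j\leq\beta_jh_j$, and equality holds at $\bx_j$. The $f_j$ are positively homogeneous. They satisfy condition (ii) of Theorem \ref{t:lattice_profiles} because $h_k$ is subadditive and $0\leq\chi_{jk}h_k\leq h_j$. They satisfy (iii) because $\chi_{jk}/j$ is nonincreasing and $\chi_{jk}/(d-j)$ is nondecreasing in $j$. Theorem \ref{t:lattice_profiles} and \eqref{eq:beta} give the required lattice.
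\end{proof}

\begin{lemma}\label{l:lambda}
  For a given $k$, a nonzero $\bx\in\cT$ satisfying \eqref{eq:direction} exists if and only if there is $\lambda\in[0,1]$ such that
  \begin{equation}\label{eq:lambda}
  \begin{aligned}
    \beta_k&\leq\lambda\beta_i+(1-\lambda)\beta_{ik}&&\text{for all }i<k,\\
    \beta_k&\leq\lambda\beta_{jk}+(1-\lambda)\beta_j&&\text{for all }j>k.
  \end{aligned}
  \end{equation}
\end{lemma}

\begin{proof}
  For $u,v\geq0$ put
  \[
    \cQ(u,v)=\big\{\vec y\in\cT \,\big|\, -u\leq dy_i\leq v\text{ for all }i\big\},\qquad
    W_\bx(u,v)=\max_{\vec y\in\cQ(u,v)}\langle\vec y,\bx\rangle.
  \]
  The polytope $\cQ(j,d-j)$ is the convex hull of the indicator vectors of the $j$-element sets, translated by $-(j/d)\vec 1$. So its support function on $\cT$ is $h_j$. Put $c_j=\beta_j/\chi_{jk}$. The right hand side of \eqref{eq:direction} is the maximum of $\langle\vec y,\bx\rangle+\langle\vec y'-\vec y,\bt\rangle$ over $\vec y\in\cQ(k,d-k)$ and $\vec y'\in c_j\cQ(j,d-j)$. By the minimax theorem its infimum over $\bt$ is the maximum of $\langle\vec y,\bx\rangle$ over the intersection of the two polytopes. This intersection is $\cQ(u_j,v_j)$, where
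  \[
    u_j=\min(k,c_jj),\qquad v_j=\min\big(d-k,c_j(d-j)\big).
  \]
  Thus \eqref{eq:direction} is equivalent to
  \begin{equation}\label{eq:W}
    \beta_kW_\bx(k,d-k)\leq W_\bx(u_j,v_j)\qquad\text{for all }j.
  \end{equation}
  The pair $\big(u_j/k,\,v_j/(d-k)\big)$ equals $(\beta_j,\beta_{jk})$ for $j\leq k$, and $(\beta_{jk},\beta_j)$ for $j\geq k$. So \eqref{eq:lambda} says that $\beta_k\leq\ell_\lambda(u_j,v_j)$ for all $j$, where
  \[
    \ell_\lambda(u,v)=\frac{\lambda u}k+\frac{(1-\lambda)v}{d-k}\,.
  \]

  Let $\bx\neq\vec 0$ satisfy \eqref{eq:W}. The function $W_\bx$ is nonnegative and positively homogeneous. It is concave because $\cQ(u,v)+\cQ(u',v')\subset\cQ(u+u',v+v')$. So it has a linear majorant which touches it at $(k,d-k)$, where its value is $h_k(\bx)>0$. The majorant has nonnegative coefficients, hence equals $h_k(\bx)\ell_\lambda$ for some $\lambda\in[0,1]$. Now \eqref{eq:W} implies \eqref{eq:lambda}.

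  Conversely, given $\lambda$, define $\bx\in\cT$ by
  \[
    \langle\vec y,\bx\rangle=\ell_\lambda(-dy_d,\,dy_1)\qquad\text{for }\vec y\in\cT.
  \]
  Then $W_\bx\leq\ell_\lambda$. Equality holds if $u\leq(d-1)v$ and $v\leq(d-1)u$, since in this case the point of $\cT$ with $dy_1=v$, $dy_d=-u$ and equal remaining coordinates lies in $\cQ(u,v)$. These two inequalities hold for $(k,d-k)$ and for $c_j(j,d-j)$, hence for their minimum $(u_j,v_j)$. So $W_\bx(k,d-k)=1$, the vector $\bx$ is nonzero, and \eqref{eq:lambda} implies \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice_spectrum}]
  By Lemmas \ref{l:direction} and \ref{l:lambda} it remains to eliminate $\lambda$ from \eqref{eq:lambda} for each $k$. Since $\beta_j\leq\beta_{jk}$, the inequalities \eqref{eq:lambda} are solvable one at a time exactly when \eqref{eq:two_term} holds. Assume this. An inequality whose index $j$ has $\beta_j\geq\beta_k$ holds for all $\lambda$. The others read
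  \[
    \lambda\leq\frac{\beta_{ik}-\beta_k}{\beta_{ik}-\beta_i}\quad(i<k,\ \beta_i<\beta_k),\qquad
    \lambda\geq\frac{\beta_k-\beta_j}{\beta_{jk}-\beta_j}\quad(j>k,\ \beta_j<\beta_k),
  \]
  and all these bounds lie in $[0,1]$. They are compatible if and only if each lower bound is at most each upper bound. After clearing denominators this is \eqref{eq:three_term} for the pairs with $\beta_i,\beta_j<\beta_k$.

  For the remaining pairs \eqref{eq:three_term} follows from \eqref{eq:two_term}. Indeed, its right hand side is nonnegative. If $\beta_k$ lies between $\beta_i$ and $\beta_j$, the left hand side is nonpositive. If $\beta_k\leq\beta_i,\beta_j$, we use $\beta_i\leq\beta_{ik}$ and $\beta_j\leq\beta_{jk}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{breuillard_saxce}
E.\,Breuillard, N.\,de\,Saxc\'e, \emph{A subspace theorem for manifolds}. arXiv:2101.04055.

\bibitem{cggms}
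S.\,Chow, A.\,Ghosh, L.\,Guan, A.\,Marnat, D.\,Simmons, \emph{Diophantine transference inequalities: weighted, inhomogeneous, and intermediate exponents}. arXiv:1808.07184.

\bibitem{dfsu}
T.\,Das, L.\,Fishman, D.\,Simmons, M.\,Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}. Adv. Math. \textbf{437} (2024), 109435.

\bibitem{dyson}
F.\,J.\,Dyson, \emph{On simultaneous Diophantine approximations}. Proc. London Math. Soc. (2) \textbf{49} (1947), 409--420.

\bibitem{german_lattices}
O.\,N.\,German, \emph{Diophantine exponents of lattices}. Proc. Steklov Inst. Math. \textbf{296}, suppl. 2 (2017), 29--35.

\bibitem{german_weights}
O.\,N.\,German, \emph{Transference theorems for Diophantine approximation with weights}. Mathematika \textbf{66} (2020), 325--342.

\bibitem{german_split}
O.\,N.\,German, \emph{Multiparametric geometry of numbers and its application to splitting transference theorems}. Monatsh. Math. \textbf{197} (2022), 579--606; arXiv:2007.02814.

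\bibitem{german_2026}
O.\,N.\,German, \emph{On the spectrum of Diophantine exponents of lattices}. arXiv:2603.06016.

\bibitem{grayson}
D.\,R.\,Grayson, \emph{Reduction theory using semistability}. Comment. Math. Helv. \textbf{59} (1984), 600--634.

\bibitem{kleinbock_margulis}
D.\,Y.\,Kleinbock, G.\,A.\,Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}. Amer. Math. Soc. Transl. (2) \textbf{171} (1996), 141--172.

\bibitem{laurent}
M.\,Laurent, \emph{On transfer inequalities in Diophantine approximation}. In: Analytic Number Theory, Essays in Honour of Klaus Roth, Cambridge University Press (2009), 306--314.

\bibitem{moshchevitin}
N.\,Moshchevitin, \emph{On Diophantine exponents of lattices}. arXiv:2512.24913.

\bibitem{roy_annals}
D.\,Roy, \emph{On Schmidt and Summerer parametric geometry of numbers}. Ann. of Math. \textbf{182} (2015), 739--786.

\bibitem{roy_spectrum}
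D.\,Roy, \emph{Spectrum of the exponents of best rational approximation}. Math. Z. \textbf{283} (2016), 143--155.

\bibitem{schmidt_1967}
W.\,M.\,Schmidt, \emph{On heights of algebraic subspaces and diophantine approximations}. Ann. of Math. \textbf{85} (1967), 430--472.

\bibitem{schmidt_book}
W.\,M.\,Schmidt, \emph{Diophantine Approximation}. Lecture Notes in Math. \textbf{785}, Springer (1980).

\bibitem{ss_2009}
W.\,M.\,Schmidt, L.\,Summerer, \emph{Parametric geometry of numbers and applications}. Acta Arith. \textbf{140} (2009), 67--91.

\bibitem{ss_2013}
W.\,M.\,Schmidt, L.\,Summerer, \emph{Diophantine approximation and parametric geometry of numbers}. Monatsh. Math. \textbf{169} (2013), 51--104.

\bibitem{siegel}
C.\,L.\,Siegel, \emph{A mean value theorem in geometry of numbers}. Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem{solan}
O.\,N.\,Solan, \emph{Parametric geometry of numbers with general flow}. arXiv:2106.01707.

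\end{thebibliography}

\end{document}
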